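\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\title[A short proof of Orponen's $ABC$ estimate]{A short proof of Orponen's discretised $ABC$ sum-product estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B \subset [0,1]$ be $\delta$-separated sets with $|A| \leq \delta^{-\alpha}$ and $|B| \geq \delta^{-\beta}$, where $0 < \beta \leq \alpha < 1$ and $B$ is mildly non-concentrated. Orponen proved that every $\gamma$-dimensional set with $\gamma > (\alpha - \beta)/(1 - \beta)$ contains a number $c$ for which $A + cB$ is much larger than $A$ at scale $\delta$, even if only the sums from a dense subset of $A \times B$ are counted. We give a short proof of this theorem in its full generality. It uses neither a multiscale inverse theorem nor any earlier sum-product theorem. The only results quoted in it are the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality.
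\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For how many numbers $c$ can the sum $A + cB$ be hardly larger than $A$? Arithmetic progressions show that there may be quite a few. If $B$, $C$ and $A$ consist of the multiples of $1/m$, $1/n$ and $1/(mn)$ in $[0,1]$, then $|A + cB| \leq 2|A|$ for every $c \in C$. The \emph{discretised $ABC$ sum-product problem} asks for conditions that rule out such behaviour when the size of a set $S \subset \R$ is measured by $|S|_{\delta}$, the number of dyadic intervals of length $\delta$ that meet $S$.

Bourgain \cite{Bo03,Bo10} treated the case where $A$ and $B$ have the same size; see also He \cite{He}. For sets of different sizes, Orponen \cite[Theorem 1.6]{O} proved the following result. We write $\pi_{c}(x,y) = x + cy$.

\begin{thm}[Orponen]\label{main}
Given $0 < \beta \leq \alpha < 1$, $\kappa > 0$ and $(\alpha - \beta)/(1 - \beta) < \gamma \leq 1$, one can find $\epsilon_{0},\epsilon,\delta_{0} \in (0,\tfrac{1}{2}]$ with the following property. Suppose that $\delta \in 2^{-\N} \cap (0,\delta_{0}]$, that $A,B \subset \delta\Z \cap [0,1]$, that $\nu$ is a Borel probability measure on $[0,1]$, and that
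\begin{enumerate}
\item[(A)] $|A| \leq \delta^{-\alpha}$;
\item[(B)] $|B| \geq \delta^{-\beta}$, and $|B \cap B(x,r)| \leq r^{\kappa}|B|$ for $x \in \R$ and $\delta \leq r \leq \delta^{\epsilon_{0}}$;
\item[(C)] $\nu(B(x,r)) \leq r^{\gamma}$ for $x \in \R$ and $0 < r \leq \delta^{\epsilon_{0}}$.
\end{enumerate}
Then all $c$ outside a set of $\nu$-measure at most $\delta^{\epsilon}$, and in particular some $c \in \spt(\nu)$, satisfy
\begin{equation}\label{conclusion}
|\pi_{c}(G)|_{\delta} \geq \delta^{-\epsilon}|A| \quad \text{for all } G \subset A \times B \text{ with } |G| \geq \delta^{\epsilon}|A||B|.
\end{equation}
\end{thm}

The statement in \cite{O} assumes $\spt(\nu) \subset [\tfrac{1}{2},1]$ and asserts the existence of one good $c$. The version above costs nothing extra here. It has the following consequence, which is \cite[Corollary 1.7]{O}.

\begin{cor}\label{hausdorffCor}
Given $0 < \beta \leq \alpha < 1$ and $\kappa > 0$, there is $\eta > 0$ such that
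\[ \Hd \{c \in \R : \Hd (A + cB) \leq \alpha + \eta\} \leq \tfrac{\alpha - \beta}{1 - \beta} + \kappa \]
for all Borel sets $A,B \subset \R$ of Hausdorff dimensions $\alpha$ and $\beta$, respectively.
\end{cor}

This paper gives a short proof of Theorem \ref{main}. The condition on $\gamma$ can be rewritten as $\alpha < \beta + \gamma - \beta\gamma$, and we deduce Theorem \ref{main} in one step from the next statement, in which $A$ does not appear. Here $ND$ denotes the $N$-fold sum $D + \ldots + D$, and $\ell(I)$ is the length of an interval $I$.

\begin{thm}\label{longSums}
Given $\beta,\gamma,\kappa \in (0,1]$ and $s < \beta + \gamma - \beta\gamma$, there are $N \in \N$ and $\eta > 0$ such that the following is true for all small $\delta \in 2^{-\N}$. Let $B \subset \delta\Z \cap [-1,1]$ with $|B| \geq \delta^{-\beta}$, and let $\nu$ be a Borel probability measure on $[0,1]$. Assume that every interval $I$ satisfies
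\begin{equation}\label{frostman}
\nu(I) \leq \delta^{-\eta}\ell(I)^{\gamma}, \qquad \text{and} \qquad |B \cap I| \leq \delta^{-\eta}\ell(I)^{\kappa}|B| \ \text{ if } \ell(I) \geq \delta.
\end{equation}
If $D \subset \R$ is compact and
\begin{equation}\label{denseProducts}
\frac{1}{|B|}\sum_{b \in B} \nu(\{c : cb \in D\}) \geq \delta^{\eta},
\end{equation}
then $|ND - ND|_{\delta} \geq \delta^{-s}$.
\end{thm}

A bound for long sums with the same exponent is obtained in \cite[Corollary 1.11]{O} as an application of the main result there. We go in the opposite direction.

\subsection{Related work}
If $B$ is non-concentrated with exponent $\beta$ instead of $\kappa$, then the sharp condition is $\gamma > \alpha - \beta$. This was conjectured in \cite{O} and proved by Orponen and Shmerkin \cite{OS26}, who also report an independent solution by Eberhard and Varj\'u, which we have not seen. Variants of the sharp theorem under other spacing conditions are derived from it in \cite{O25} by multiscale decompositions. The present paper concerns hypothesis (B) with an arbitrary $\kappa > 0$, and does not reprove the sharp theorem.

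In the symmetric case, simple proofs are known. Guth, Katz and Zahl \cite{GKZ} gave one for Bourgain's sum-product theorem. O'Regan, Shmerkin and Wang \cite{ORSW} gave one for his projection theorem, building on Edgar and Miller \cite{EM}. As in \cite{EM,ORSW}, we view a long sum as a projection of a high Cartesian power. The argument of \cite{ORSW}, however, uses the fact that if $A + cA$ and $A + c'A$ are small, then so is $A + cc'A$. This fact has no counterpart for $A + cB$ when $B$ is much smaller than $A$, so we may only add and subtract slopes.

\subsection{Comparison to earlier proofs}
The proof in \cite{O} passes through six reductions, which remove the subset $G$, give $B$ small doubling, and improve the Frostman constant of $\nu$. It then applies Shmerkin's inverse theorem \cite{Sh} twice, to show that $A$ branches fully wherever $B$ branches, and that $B$ branches either fully or not at all. The remaining scales are treated with entropy and a projection estimate. The proof of the sharp theorem in \cite{OS26} rests on the radial projection theorem of \cite{OSW}. That theorem relies on the Furstenberg set estimate of \cite{OS23}, which in turn relies on Bourgain's projection theorem.

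Two observations let us do without this machinery. First, inserting a random bounded integer in the slopes makes their distribution one-dimensional at coarse scales (Lemma \ref{slopes}). With such slopes, Kaufman's counting argument \cite{Ka} produces the whole exponent $\beta + \gamma - \beta\gamma$. This replaces the inverse theorem and the small doubling of $B$, and the structure of $A$ is never examined. Second, we combine scales by a pointwise inequality (Lemma \ref{tree}), which allows every point to have its own distribution of slopes. For this reason the dense subsets $G$ need no separate treatment. The other ingredients are standard, and are credited where they appear.

\subsection{Paper outline and proof sketch}
Section \ref{s:prelim} contains preliminaries, and Section \ref{s:reduction} reduces Theorem \ref{main} to Theorem \ref{longSums}. The latter is proved in Section \ref{s:proof}. Section \ref{s:hausdorff} contains the routine deduction of Corollary \ref{hausdorffCor}.

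To see where the exponent comes from, suppose that $D = CB$, where $C = \spt(\nu)$. A long sum of copies of $D$ contains the projections $t_{1}B + \ldots + t_{k}B$ of the set $B^{k}$, for all slopes $t_{l} \in C$. Cut the scales between $1$ and $\delta$ into $W$ ranges, in such a way that $B$ branches a little at the top of each range. For large $k$, the set $B^{k}$ then branches a lot. Kaufman's argument shows that a typical projection grows by a factor $\Delta^{-\gamma}$ across a range of ratio $\Delta$. These factors multiply to $\delta^{-\gamma}$.

Since we are allowed long sums and differences, we may also use the slopes
\[ (c - c') + j(c'' - c'), \qquad c,c',c'' \in C, \quad j \in \{0,\ldots,M - 1\}, \]
where $M$ is a large constant. For fixed $c',c''$, these form $M$ evenly spaced copies of $C$. After division by $M$, they look one-dimensional above the scale $1/M$ and $\gamma$-dimensional below it. Each range with $\Delta \leq 1/M$ therefore earns an extra factor $M^{1 - \gamma}$, so it pays to have many ranges. The set $B$ has $\delta^{-\beta}$ points and branches at most $M$-fold between scales $r$ and $r/M$, so we can arrange that $M^{W}$ is roughly $\delta^{-\beta}$ or more. The total growth is then about $\delta^{-\gamma} \cdot \delta^{-\beta(1 - \gamma)}$, as required.

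\section{Notation and preliminaries}\label{s:prelim}

Dyadic intervals and cubes are half-open. We write $|E|$ for the cardinality of a finite set $E$, and $X \lesssim Y$ for $X \leq CY$, where the constant $C$ does not depend on $\delta$. Throughout, $\delta$ is assumed to be small in terms of all fixed parameters.

\subsection{Additive combinatorics}
The \emph{additive energy} of a finite set $T \subset \delta\Z$ is $\mathcal{E}(T) = \|\1_{T} \ast \1_{T}\|_{2}^{2}$, where norms and convolutions refer to counting measure. Clearly $\mathcal{E}(T) \leq |T|^{3}$. We quote two classical results; see \cite[Sections 2.5 and 6.5]{TV}.

\begin{thm}\label{classical}
There is an absolute constant $C$ such that the following hold for every finite non-empty $T \subset \delta\Z$ and every $K \geq 2$.
\begin{enumerate}
\item[(a)] \textup{(Balog--Szemer\'edi--Gowers)} If $\mathcal{E}(T) \geq |T|^{3}/K$, then there is $T' \subset T$ with $|T'| \geq K^{-C}|T|$ and $|T' + T'| \leq K^{C}|T'|$.
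\item[(b)] \textup{(Pl\"unnecke--Ruzsa)} If $|T + T| \leq K|T|$, then $|NT - NT| \leq K^{2N}|T|$ for all $N \in \N$.
\end{enumerate}
\end{thm}

\subsection{Uniform sets}
Fix $q = 2^{m}$, and let $\mathcal{D}_{u}$ be the family of dyadic intervals of length $q^{-u}$. The next lemma goes back to Bourgain \cite{Bo10}; see also \cite[Lemma 3.6]{Sh}.

\begin{lemma}\label{uniform}
Let $B \subset \R$ be a finite set with at most one point in each interval of $\mathcal{D}_{n}$. Then there is $B' \subset B$ with $|B'| \geq (2m + 2)^{-n}|B|$ which is \emph{uniform}: for each $0 \leq u \leq n$, all the intervals of $\mathcal{D}_{u}$ that meet $B'$ contain the same number of points of $B'$.
\end{lemma}

\begin{proof}
For $u = n - 1,\ldots,0$ in turn, sort the occupied intervals of $\mathcal{D}_{u}$ into $m + 1$ classes, according to the range $[2^{l},2^{l + 1})$ that contains their number of occupied children in $\mathcal{D}_{u + 1}$. Keep the class with the most points, and keep exactly $2^{l}$ occupied children in each of its intervals. This loses a factor of at most $2(m + 1)$ and makes level $u$ uniform. The finer levels stay uniform, since only whole intervals of $\mathcal{D}_{u + 1}$ are deleted.
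\end{proof}

\subsection{Projections at many scales}
Let $P \subset \R^{k}$ be finite and non-empty, and let $r_{0} > \ldots > r_{W}$ be powers of $2$. For $x \in P$, let $P_{i}(x)$ be the set of points of $P$ that lie in the same dyadic cube of side $r_{i}$ as $x$. For $t \in [-1,1]^{k}$ and $0 \leq i < W$, put
\begin{equation}\label{defF}
F_{i}(x,t) = \frac{|\{y \in P_{i}(x) : |t \cdot (y - x)| \leq (k + 1)r_{i + 1}\}|}{|P_{i}(x)|}.
\end{equation}
This is positive, because $y = x$ is counted. The next lemma is a form of Kraft's inequality for trees. It takes the place of the multiscale entropy bounds in \cite{HS} and \cite[Lemma 2.3]{O}.

\begin{lemma}\label{tree}
For every bounded $S \subset \R$ and every $t \in [-1,1]^{k}$,
\[ |S|_{r_{W}} \geq \frac{1}{|P|}\sum_{x \in P} \1_{S}(t \cdot x)\prod_{i = 0}^{W - 1} F_{i}(x,t)^{-1}. \]
\end{lemma}

\begin{proof}
It suffices to treat the case where $S$ is one dyadic interval of length $r_{W}$. Let $T = \{x \in P : t \cdot x \in S\}$ and $T_{i} = \bigcup_{x \in T} P_{i}(x)$, so that $T \subset T_{W} \subset \ldots \subset T_{0}$. For $i < W$ and $x \in T_{i}$, let
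\[ f_{i}(x) = |T_{i + 1} \cap P_{i}(x)|/|P_{i}(x)| > 0. \]
The functions $f_{0},\ldots,f_{i}$ are constant on each of the sets $P_{i}(x)$ that partition $T_{i}$. Hence
\[ \sum_{x \in T_{i + 1}} \frac{1}{f_{0}(x) \cdots f_{i}(x)} = \sum_{x \in T_{i}} \frac{1}{f_{0}(x) \cdots f_{i - 1}(x)} = \ldots = |T_{0}| \leq |P|. \]
Every $y \in T_{i + 1}$ is within $\ell^{\infty}$-distance $r_{i + 1}$ of a point of $T$. For $x \in T$, this gives $|t \cdot (y - x)| \leq kr_{i + 1} + r_{W}$, and therefore $f_{i}(x) \leq F_{i}(x,t)$. Taking $i = W - 1$ in the last display, we conclude that $\sum_{x \in T} \prod_{i} F_{i}(x,t)^{-1} \leq |P|$.
\end{proof}

\section{Reduction to long sums}\label{s:reduction}

We need a version for measures of the asymmetric Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.35]{TV}. For completeness, we derive it from Theorem \ref{classical} by the usual device of convolving until the $L^{2}$-norm stabilises.

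\begin{proposition}\label{asymmetric}
For every $N \in \N$ and $\eta > 0$ there is $\tau \in (0,1)$ such that the following is true for all small $\delta \in 2^{-\N}$. Let $A \subset \delta\Z \cap [0,1]$ be non-empty, and let $p$ be a finitely supported probability measure on $\delta\Z$ with
\[ \sum_{x} p(x)\,|A \cap (A + x)| \geq \delta^{\tau}|A|. \]
Then there is a finite set $D \subset \delta\Z$ with $p(D) \geq \delta^{\eta}$ and $|ND - ND| \leq \delta^{-\eta}|A|$.
\end{proposition}

\begin{proof}
Let $R$ be a large integer, and set $\tau = 2^{-R - 1}/R$. In this proof, $X \lessapprox Y$ means that $X \leq \delta^{-C/R}Y$ with $C$ absolute. Let $p_{i}$ be the $2^{i}$-fold convolution power of $p$.

On the dual circle of $\delta\Z$, the function $w = |\widehat{\1_{A}}|^{2}/|A|$ is a probability density bounded by $|A|$. The hypothesis and Parseval's identity give $\int |\hat{p}|\,w \geq \delta^{\tau}$. By Jensen's inequality,
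\[ \|p_{i}\|_{2}^{2} = \int |\hat{p}|^{2^{i + 1}} \geq \frac{1}{|A|}\int |\hat{p}|^{2^{i + 1}}w \geq \frac{\delta^{1/R}}{|A|} \geq \delta^{3}, \qquad 0 \leq i \leq R. \]
Since $\|p_{0}\|_{2} \leq 1$, there is $i < R$ with $\|p_{i + 1}\|_{2}^{2} \geq \delta^{3/R}\|p_{i}\|_{2}^{2}$. Writing $f = p_{i}$, we have
\[ |A|^{-1} \lessapprox \|f\|_{2}^{2} \lessapprox \|f \ast f\|_{2}^{2} = \|\hat{f}\|_{4}^{4}. \]

Split $f$ into $f_{0} = f\1_{\{f < \delta^{4}\}}$ and its restrictions to $O(\log(1/\delta))$ sets of the form $T = \{\theta \leq f < 2\theta\}$. The part $f_{0}$ is negligible, since $\|\hat{f}_{0}\|_{4}^{4} \leq \|f_{0}\|_{2}^{2} \leq \delta^{4} \leq \delta\|\hat{f}\|_{4}^{4}$. By the triangle inequality in $L^{4}$, one of the sets $T$ therefore satisfies
\[ \theta^{2}|T| \leq \|f\|_{2}^{2} \lessapprox \theta^{4}\mathcal{E}(T) \leq \theta^{4}|T|^{3}. \]
As $\theta|T| \leq 1$, this chain shows that $\theta|T| \gtrapprox 1$, that $\mathcal{E}(T) \gtrapprox |T|^{3}$, and that $|T| \lessapprox \|f\|_{2}^{-2} \lessapprox |A|$.

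Theorem \ref{classical} now gives $T' \subset T$ with $f(T') \geq \theta|T'| \gtrapprox 1$ and $|NT' - NT'| \leq \delta^{-O(N/R)}|A|$. Since $f$ is an average of translates of $p$, some translate $D$ of $T'$ has $p(D) \geq f(T')$. It remains to take $R$ large in terms of $N$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{longSums}]
We may assume that $\kappa \leq 1$ and $A \neq \emptyset$. Fix $s$ with $\alpha < s < \beta + \gamma - \beta\gamma$, and let $N,\eta$ be given by Theorem \ref{longSums}. That theorem remains true if $\eta$ is decreased, so we may assume that $\eta \leq (s - \alpha)/2$. Let $\tau$ be given by Proposition \ref{asymmetric}, and put $\epsilon_{0} = \eta$ and $\epsilon = \tau/5$. Then (B) and (C) imply \eqref{frostman}, which is trivial for $\ell(I) > \delta^{\eta}$.

Suppose that \eqref{conclusion} fails on a set of $\nu$-measure greater than $\delta^{\epsilon}$. If it fails for $c$ and $G$, then by Cauchy--Schwarz there are at least $|G|^{2}/|\pi_{c}(G)|_{\delta} \geq \delta^{3\epsilon}|A||B|^{2}$ quadruples $(a,a',b,b') \in A^{2} \times B^{2}$ with $|a' - a - c(b - b')| < \delta$. Integrate over $c$, and fix the most popular $b' \in B$. Let $Y = c(b - b')$, where $c$ has law $\nu$ and $b$ is independent and uniform on $B$. Then
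\[ \mathbb{E}\,|\{(a,a') \in A^{2} : |a' - a - Y| < \delta\}| \geq \delta^{4\epsilon}|A|. \]
For each pair counted here, $a' - a$ is an endpoint of the dyadic $\delta$-interval containing $Y$. Let $X$ be one of these two endpoints, chosen by a fair coin. Then
\[ \mathbb{E}\,|A \cap (A + X)| \geq \tfrac{1}{2}\delta^{4\epsilon}|A| \geq \delta^{\tau}|A|. \]
Apply Proposition \ref{asymmetric} to the law of $X$, and thicken the resulting set $D$ to $D' = D + [-\delta,\delta]$. Then $\mathbb{P}(Y \in D') \geq \delta^{\eta}$, which is \eqref{denseProducts} for the sets $B - b'$ and $D'$. Theorem \ref{longSums} gives
\[ \delta^{-s} \leq |ND' - ND'|_{\delta} \leq (4N + 1)|ND - ND| \leq (4N + 1)\delta^{-\alpha - \eta}. \]
This is false for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{longSums}}\label{s:proof}

\subsection{Parameters}
Fix $0 < \zeta < \tfrac{1}{2}\min\{\kappa,\gamma\}$ with $s < \beta + \gamma - \beta\gamma - 7\zeta$, and set
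\[ \bar{\gamma} = \gamma - \zeta, \qquad k = \lceil 2/\zeta \rceil, \qquad \eta = \zeta^{3}/20. \]
Fix $q = 2^{m}$, depending only on $\zeta$, with $2m + 2 \leq q^{\zeta^{2}/2}$. Let $n$ be the largest integer with $q^{-n} \geq \delta$. Finally, let
\[ M = q^{L} \qquad \text{and} \qquad N = kM, \]
where the integer $L = L(\gamma,\zeta) \geq 1$ will be chosen in Lemma \ref{kaufman}. In this section, implicit constants depend only on $\gamma$ and $\zeta$. In particular, they may depend on $k$ and $q$, but \emph{not on $M$}.

\subsection{Improving the slopes}
In the next lemma, the zoom into an extremal interval and the passage to differences follow Bourgain \cite[Section 5]{Bo10}, in the form used in \cite{ORSW}. The new feature is the factor $M^{\bar{\gamma} - 1}$ in (iii).

\begin{lemma}\label{slopes}
There exist $\rho \in [\delta^{\zeta},1]$, a set $B_{1} \subset B$ with $|B_{1}| \geq \delta^{2\eta}|B|$, a probability measure $\sigma$ on $\R$, and probability measures $\sigma_{b}$ on $[-1,1]$, such that for all $b \in B_{1}$:
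\begin{enumerate}
\item[(i)] $M\rho\, tb \in MD - MD$ for $\sigma_{b}$-almost every $t$;
\item[(ii)] $\sigma_{b} \leq \delta^{-\zeta^{2}}\sigma$;
\item[(iii)] $\sigma_{b}(J) \lesssim M^{\bar{\gamma} - 1}\ell(J)^{\bar{\gamma}}$ for every interval $J$ with $\ell(J) \leq 1/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_{b} = \{c \in [0,1) : cb \in D\}$. By \eqref{denseProducts}, and since $\nu$ has no atoms, at least $\tfrac{1}{2}\delta^{\eta}|B|$ points $b \in B$ satisfy $\nu(C_{b}) \geq \tfrac{1}{2}\delta^{\eta}$. For each of them, choose a dyadic interval $I_{b} \subset [0,1)$ that maximises $\nu(C_{b} \cap I)/\ell(I)^{\bar{\gamma}}$. The maximum exists, because by \eqref{frostman} the ratio is at most $\delta^{-\eta}\ell(I)^{\zeta}$. Comparison with $I = [0,1)$ gives
\[ \tfrac{1}{2}\delta^{\eta} \leq \nu(C_{b} \cap I_{b})/\ell(I_{b})^{\bar{\gamma}} \leq \delta^{-\eta}\ell(I_{b})^{\zeta}. \]
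Since $\eta = \zeta^{3}/20$, it follows that $\ell(I_{b}) \geq \delta^{\zeta^{2}/8}$, and then that $\nu(C_{b} \cap I_{b}) \geq \delta^{\zeta^{2}/4}$. There are $O(\log(1/\delta))$ possible lengths, so $\ell(I_{b})$ takes a single value $\rho$ on a set $B_{1}$ with $|B_{1}| \geq \delta^{2\eta}|B|$.

Fix $b \in B_{1}$, and let $\nu_{b}$ be the normalised restriction of $\nu$ to $C_{b} \cap I_{b}$. Any interval $J$ is covered by three dyadic intervals of length at most $\ell(J)$, so the maximality of $I_{b}$ gives
\begin{equation}\label{zoom}
\nu_{b}(J) \leq 3(\ell(J)/\rho)^{\bar{\gamma}}.
\end{equation}
Let $c,c',c''$ have law $\nu_{b}$ and let $j$ be uniform on $\{0,\ldots,M - 1\}$, all independent. Put $\lambda = \tfrac{1}{2} \cdot 6^{-1/\bar{\gamma}}$. By \eqref{zoom}, the event $|c'' - c'| \geq \lambda\rho$ has probability at least $\tfrac{1}{2}$. Define $\sigma_{b}$ to be the law of
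\[ t = \frac{(c - c') + j(c'' - c')}{M\rho} \in [-1,1], \]
conditioned on this event. Define $\sigma$ to be the law of the same expression when $c,c',c''$ have law $\nu$ and there is no conditioning.

Property (i) holds because $cb,c'b,c''b \in D$, $j + 1 \leq M$, and $0 \in D - D$. Property (ii) follows from $\nu_{b} \leq \delta^{-\zeta^{2}/4}\nu$, which gives $\sigma_{b} \leq 2\delta^{-3\zeta^{2}/4}\sigma$.

For (iii), fix $c'$ and $c''$ with $|c'' - c'| \geq \lambda\rho$. The condition $t \in J$ confines $(c - c') + j(c'' - c')$ to an interval of length $M\rho\,\ell(J) \leq \rho$. Since $|c - c'| \leq \rho$, this is possible for at most $3/\lambda + 1$ values of $j$. For each of them, \eqref{zoom} bounds the probability of a suitable $c$ by $3(M\ell(J))^{\bar{\gamma}}$. Hence $\sigma_{b}(J) \lesssim M^{-1}(M\ell(J))^{\bar{\gamma}}$.
\end{proof}

\subsection{Choosing the scales}
Losing a factor of at most $3q$, pass to a subset of $B_{1}$ that lies in one interval of $\mathcal{D}_{0}$ and has at most one point in each interval of $\mathcal{D}_{n}$. Lemma \ref{uniform} then gives a uniform set $B' \subset B_{1}$ with $|B'| \gtrsim \delta^{\zeta^{2}/2 + 2\eta}|B|$.

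Let $q^{h(u)}$ be the number of intervals of $\mathcal{D}_{u}$ that meet $B'$. Each of them contains a fraction $q^{-h(u)}$ of $B'$. We have $h(0) = 0$ and $h(u + 1) \leq h(u) + 1$. Since $\zeta^{2}/2 + 3\eta < \zeta^{2}$, the hypotheses \eqref{frostman} and $|B| \geq \delta^{-\beta}$ give
\begin{equation}\label{branching}
h(u) \geq \kappa u - \zeta^{2}n \quad (0 \leq u \leq n) \qquad \text{and} \qquad h(n) \geq (\beta - \zeta^{2})n.
\end{equation}
We select scales by a rising sun argument, which plays the role of \cite[Section 4.5]{O}.

\begin{lemma}\label{scales}
There are integers $0 \leq u_{0} < \ldots < u_{W} \leq n$, with $u_{i + 1} - u_{i} \geq L$, such that
\begin{equation}\label{topBranching}
h(u_{i} + v) - h(u_{i}) \geq \zeta v, \qquad 0 \leq i \leq W, \quad 0 \leq v \leq n - u_{i},
\end{equation}
and
\begin{equation}\label{manyScales}
u_{W} - u_{0} \geq (1 - 2\zeta)n, \qquad WL \geq (\beta - 2\zeta)n.
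\end{equation}
\end{lemma}

\begin{proof}
Put $g(u) = h(u) - \zeta u$. Let $u_{0}$ minimise $g$ on $\{0,\ldots,n\}$. As long as $u_{i} + L \leq n$, let $u_{i + 1}$ minimise $g$ on $\{u_{i} + L,\ldots,n\}$. The process stops at some $u_{W} > n - L$, and \eqref{topBranching} holds by minimality.

From $g(u_{0}) \leq g(0) = 0$ and \eqref{branching} we get $(\kappa - \zeta)u_{0} \leq \zeta^{2}n$. Thus $u_{0} \leq \zeta n$, and $u_{W} - u_{0} \geq (1 - \zeta)n - L$. Moreover $g(u_{i + 1}) \leq g(u_{i} + L) \leq g(u_{i}) + L$, so
\[ (\beta - \zeta^{2} - \zeta)n \leq g(n) \leq g(u_{W}) + L \leq (W + 1)L. \]
These two bounds give \eqref{manyScales} when $n$ is large.
\end{proof}

\subsection{An elementary projection estimate}
Let $P = (B')^{k} \subset \R^{k}$ and $r_{i} = q^{-u_{i}}$, and define $F_{i}$ by \eqref{defF}. To each $x = (x_{1},\ldots,x_{k}) \in P$ we attach the probability measure $\sigma_{x} = \sigma_{x_{1}} \times \cdots \times \sigma_{x_{k}}$ on $[-1,1]^{k}$. The following is Kaufman's argument \cite{Ka}.

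\begin{lemma}\label{kaufman}
If $L$ is large enough in terms of $\gamma$ and $\zeta$, then
\[ \int F_{i}(x,t) \, d\sigma_{x}(t) \leq M^{\gamma - 1}\Big(\frac{r_{i + 1}}{r_{i}}\Big)^{\bar{\gamma}}, \qquad x \in P, \quad 0 \leq i < W. \]
\end{lemma}

\begin{proof}
Write $\Delta = r_{i + 1}/r_{i} \leq 1/M$. For $y \in P_{i}(x)$, let $d(y) = \max\{\|y - x\|_{\infty}/r_{i},\Delta\} \in [\Delta,1]$. We claim that
\begin{equation}\label{transversal}
\sigma_{x}(\{t : |t \cdot (y - x)| \leq (k + 1)r_{i + 1}\}) \lesssim M^{\bar{\gamma} - 1}\Delta^{\bar{\gamma}}/d(y).
\end{equation}
If $d(y) = \Delta$, then the right side equals $(M\Delta)^{\bar{\gamma} - 1} \geq 1$. Otherwise, choose $l$ with $|y_{l} - x_{l}| = d(y)r_{i}$, and fix all coordinates of $t$ except $t_{l}$. The condition in \eqref{transversal} confines $t_{l}$ to an interval of length $2(k + 1)\Delta/d(y)$. This is covered by $\lesssim 1/d(y)$ intervals of length $\Delta$, so Lemma \ref{slopes}(iii) proves the claim.

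Next we average $1/d(y)$. Let $0 \leq v \leq u_{i + 1} - u_{i}$. If $d(y) \leq q^{-v}$, then each coordinate $y_{l}$ lies in one of three intervals of $\mathcal{D}_{u_{i} + v}$ determined by $x_{l}$. The set $P_{i}(x)$ is a Cartesian product. By uniformity, \eqref{topBranching} and $k\zeta \geq 2$, the fraction of such $y$ in $P_{i}(x)$ is therefore at most
\[ \big(3q^{h(u_{i}) - h(u_{i} + v)}\big)^{k} \leq 3^{k}q^{-2v}. \]
Hence the mean of $1/d(y)$ over $P_{i}(x)$ is at most $\sum_{v \geq 0} q^{v + 1} \cdot 3^{k}q^{-2v} \lesssim 1$.

Averaging \eqref{transversal} over $y$, we obtain $\int F_{i} \, d\sigma_{x} \leq C_{0}M^{\bar{\gamma} - 1}\Delta^{\bar{\gamma}}$, where $C_{0}$ depends only on $\gamma$ and $\zeta$. Choose $L$ so that $M^{\zeta} \geq C_{0}$.
\end{proof}

\subsection{Combining the scales}
Let $S = \{z/(M\rho) : z \in ND - ND\}$, and recall that $N = kM$. For each $x \in P$, Lemma \ref{slopes}(i) shows that $t \cdot x \in S$ for $\sigma_{x}$-almost every $t$. Lemma \ref{slopes}(ii) shows that the $k$-fold product measure $\sigma^{k}$ satisfies $\sigma^{k} \geq \delta^{k\zeta^{2}}\sigma_{x} \geq \delta^{3\zeta}\sigma_{x}$. Integrating Lemma \ref{tree} over $t \in [-1,1]^{k}$ with respect to $\sigma^{k}$, we find
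\[ |S|_{\delta} \geq |S|_{r_{W}} \geq \frac{\delta^{3\zeta}}{|P|}\sum_{x \in P} \int \prod_{i = 0}^{W - 1} F_{i}(x,t)^{-1} \, d\sigma_{x}(t). \]
The function $(z_{i}) \mapsto \prod_{i} z_{i}^{-1} = \exp(-\sum_{i} \log z_{i})$ is convex for $z_{i} > 0$. By Jensen's inequality and Lemma \ref{kaufman}, each integral above is at least
\[ \prod_{i = 0}^{W - 1} \Big( \int F_{i} \, d\sigma_{x} \Big)^{-1} \geq M^{(1 - \gamma)W}\Big(\frac{r_{0}}{r_{W}}\Big)^{\bar{\gamma}} = q^{(1 - \gamma)WL + \bar{\gamma}(u_{W} - u_{0})}. \]
By \eqref{manyScales}, the last exponent is at least
\[ \big[(1 - \gamma)(\beta - 2\zeta) + (\gamma - \zeta)(1 - 2\zeta)\big]n \geq (\beta + \gamma - \beta\gamma - 3\zeta)n. \]
Finally, $S$ is a dilate of $ND - ND$ by a factor of at most $1/\rho \leq \delta^{-\zeta}$, and $q^{n}$ is comparable to $1/\delta$. Therefore
\[ |ND - ND|_{\delta} \gtrsim \delta^{\zeta}|S|_{\delta} \gtrsim \delta^{-(\beta + \gamma - \beta\gamma - 7\zeta)}. \]
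By the choice of $\zeta$, this gives $|ND - ND|_{\delta} \geq \delta^{-s}$ for small $\delta$. Theorems \ref{longSums} and \ref{main} are proved. \qed

\section{Hausdorff dimension estimates}\label{s:hausdorff}

We finish with the pigeonholing that gives Corollary \ref{hausdorffCor}. It is essentially the argument of \cite{He,O}.

\begin{proof}[Proof of Corollary \ref{hausdorffCor}]
Choose $\alpha' \in (\alpha,1)$, $\beta' \in (0,\beta)$ and $\gamma \leq 1$ with
\[ \tfrac{\alpha' - \beta'}{1 - \beta'} < \gamma \leq \tfrac{\alpha - \beta}{1 - \beta} + \kappa. \]
Let $\epsilon,\epsilon_{0}$ be given by Theorem \ref{main} for $\alpha',\beta',\gamma$, with non-concentration exponent $\beta'$ in (B). Put $\eta = \tfrac{1}{6}\min\{\epsilon,\alpha' - \alpha,\epsilon_{0}(\beta - \beta')\}$.

By Frostman's lemma, compact subsets of $A$ and $B$ support probability measures with $\mu_{A}(I) \lesssim \ell(I)^{\alpha - \eta}$ and $\mu_{B}(I) \lesssim \ell(I)^{\beta - \eta}$. Replace $A$ and $B$ by these subsets. This enlarges the exceptional set $E = \{c : \Hd(A + cB) \leq \alpha + \eta\}$. It also makes $E$ Borel, since the Hausdorff contents of $A + cB$ are now upper semicontinuous in $c$. Suppose that $\Hd E > \gamma$. After affine changes of $A$ and $B$, we may assume that $A,B \subset [0,1)$, and that $E \cap [0,1]$ carries a probability measure $\nu$ with $\nu(B(x,r)) \leq r^{\gamma}$ for all small $r$.

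Fix a small $\delta \in 2^{-\N}$. Sort the dyadic $\delta$-intervals of $\mu_{A}$-measure at least $\delta^{2}$ into $O(\log(1/\delta))$ classes, in each of which this measure is constant up to a factor $2$. Keep only the classes of total measure at least $\delta^{\eta}$. Do the same for $\mu_{B}$. The measure discarded is $\lesssim \delta^{\eta}\log(1/\delta)$.

Let $A'$ and $B'$ be the sets of left endpoints in a remaining class for $\mu_{A}$ and for $\mu_{B}$. Then $|A'| \gtrsim \delta^{2\eta - \alpha}$, and $|B' \cap B(x,r)| \lesssim \delta^{-2\eta}r^{\beta}|B'|$ for $r \geq \delta$. Thus $B'$ satisfies (B) with both exponents equal to $\beta'$. For $c$ outside a set of $\nu$-measure at most $\delta^{\epsilon}$, every $G \subset A' \times B'$ with $|G| \geq \delta^{\eta}|A'||B'|$ therefore satisfies $|\pi_{c}(G)|_{\delta} \gtrsim \delta^{-\alpha - 4\eta}$. This follows from Theorem \ref{main} if $|A'| \leq \delta^{-\alpha'}$, and from the largest horizontal slice of $G$ otherwise.

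Now sum over the pairs of classes. For $c \in [0,1]$ outside a set of $\nu$-measure $\lesssim \delta^{\epsilon}\log^{2}(1/\delta)$, every union $U$ of at most $\delta^{-\alpha - 2\eta}$ dyadic $\delta$-intervals satisfies
\begin{equation}\label{smallMass}
(\mu_{A} \times \mu_{B})(\pi_{c}^{-1}(U)) \lesssim \delta^{\eta}\log(1/\delta).
\end{equation}
By the Borel--Cantelli lemma, some $c \in E$ has this property for all small $\delta \in 2^{-\N}$. Since $\Hd(A + cB) < \alpha + 2\eta$, we can cover $A + cB$ by arbitrarily short dyadic intervals, using at most $\delta^{-\alpha - 2\eta}$ of each length $\delta$. Summing \eqref{smallMass} over these lengths gives $(\mu_{A} \times \mu_{B})(A \times B) < 1$, a contradiction.
\end{proof}

\end{document}
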